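\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\RVD}{RV_{\overline{\D}_0}(\alpha,(a_n),\mu)}

\begin{document}

\title[A Short Proof of Functional Regular Variation of MMA Processes]
{A Short Proof of Functional Regular Variation for L\'evy-Driven Mixed Moving Average Processes}
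\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Moser and Stelzer gives conditions under which a multivariate mixed moving average (MMA) process inherits regular variation with index $\alpha$ from its L\'evy basis, as a random element of the space $\D$ of c\`adl\`ag functions. We give an elementary proof that consists of two estimates for a Poisson series. It needs neither regular variation of the finite-dimensional distributions nor a compactness criterion. For $\alpha>1$ we obtain the theorem as stated. For $\alpha\le1$ we show that the original statement can fail, and we prove it under a scalar tail condition which is also necessary. The result for supOU processes holds for every $\alpha>0$.
\end{abstract}

\subjclass[2020]{60G51, 60G70}
\keywords{C\`adl\`ag sample paths, functional regular variation, L\'evy basis, mixed moving average process, single big jump}
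\maketitle

\section{Introduction}\label{sec:intro}

Extreme events in finance and insurance often depend on a whole trajectory, through its maximum or the time spent above a high level. For heavy-tailed models such events are described by regular variation on the space $\D$ of c\`adl\`ag functions, in the sense of \cite{HL05}. A large class of stationary models is formed by the mixed moving average (MMA) processes
\begin{equation}\label{eq:mma}
X_t=\int_{M_d^-}\int_\R f(A,t-s)\,\Lambda(dA,ds),
\end{equation}
where $\Lambda$ is a L\'evy basis. They go back to \cite{SRMC} and include superpositions of Ornstein--Uhlenbeck (supOU) processes (cf.\ \cite{BS11}). Their extremes were studied in \cite{Fasen} in one dimension, and their multivariate tails in \cite{MS11}.

The main result of Moser and Stelzer \cite[Theorem 4.7]{MS12} states that $X$ is regularly varying on $\D$ if $\Lambda$ is regularly varying and $f$ satisfies certain integrability and continuity conditions. Their proof starts from the finite-dimensional theorem of \cite{MS11} and verifies the three oscillation conditions in the compactness criterion of \cite{HL05}. For this it uses functional regular variation of L\'evy processes, the tail equivalence of an infinitely divisible law and its L\'evy measure \cite{HL06}, and an integrability lemma from \cite{BrSa}.

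In this paper we give a proof that uses none of these results. The jumps of $\Lambda$ larger than one contribute an absolutely convergent Poisson series in $\D$, and the rest of $X$ has exponential tails. One large term of the series gives the correct lower bound for every open subset of $\D$. It then suffices to bound the tail of the single random variable $\sup_t|X_t|$ from above, since the upper bound for closed sets follows by taking complements. The oscillations of $X$ never have to be estimated.

The argument also shows that the theorem needs a correction. Under the hypotheses of \cite{MS12}, the conclusion is \emph{equivalent} to the scalar tail condition \eqref{eq:T} below. If $\alpha>1$, this condition follows from the hypotheses, so the theorem holds as stated. If $\alpha\le1$, it does not follow, and the theorem as stated is false (Proposition \ref{prop:counter}). Thus we prove the theorem in all cases in which it is true. The error is inherited from the finite-dimensional theorem quoted in \cite{MS12}: wherever that input is valid, \eqref{eq:T} holds too (Remark \ref{rem:input}).

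The individual ideas are classical. The tails of suprema of infinitely divisible processes were reduced to a single big jump in \cite{RS93}, and functional forms of this principle for L\'evy processes are in \cite{HL07} and \cite{LRR}. Truncation followed by an exponential Markov inequality is the usual device for heavy-tailed sums (cf.\ \cite{Nagaev}). For related results on series with i.i.d.\ noise see \cite{HS08}, \cite{DM08} and \cite{Balan}, and for shot noise see \cite{BMM}.

Section \ref{sec:prelim} fixes the setting and the hypotheses. In Section \ref{sec:paths} we decompose the sample paths. Section \ref{sec:frv} contains the main theorem and its proof. In Section \ref{sec:supou} we treat supOU processes and give the counterexample.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm. $M_{p,d}$ denotes the real $p\times d$ matrices and $M_d^-$ the $d\times d$ matrices whose eigenvalues have negative real parts. The space $\D$ of c\`adl\`ag functions $y:[0,1]\to\R^p$ carries the norm $\|y\|=\sup_t|y(t)|$, but all topological notions refer to the Skorokhod $J_1$ metric $d_0$ of \cite{Bill}. We use only that the evaluations generate the Borel sets of $\D$ and that
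\begin{equation}\label{eq:metric}
\big|\,\|y\|-\|y'\|\,\big|\le d_0(y,y')\le\|y-y'\|.
\end{equation}
The letter $K$ denotes positive constants that may change from one statement to the next.

\subsection{Multivariate Regular Variation}

For a L\'evy measure $\nu$ on $\R^d$ and $0<a_n\nearrow\infty$, the notation $\nu\in RV(\alpha,(a_n),\mu_\nu)$ means that $n\nu(a_n\,\cdot)$ converges vaguely on $\overline{\R}{}^d\setminus\{0\}$ to a nonzero Radon measure $\mu_\nu$ without mass at infinity. The index $\alpha>0$ is given by $\mu_\nu(rB)=r^{-\alpha}\mu_\nu(B)$.

We recall some standard consequences (see \cite{BGT} and \cite{Resnick}). The tail $\onu(u)=\nu(|x|>u)$ is regularly varying with index $-\alpha$, and $n\onu(ra_n)$ has a limit in $(0,\infty)$ for every $r>0$. Hence $a_n=n^{1/\alpha+o(1)}$. For every $\beta\in(0,\alpha)$, Potter's bound \cite[Theorem 1.5.6]{BGT} gives $K$ and $u_0$ with
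\begin{equation}\label{eq:potter}
\onu(wu)\le Kw^{-\beta}\,\onu(u)\qquad\text{for all } w\ge1,\ u\ge u_0.
\end{equation}

\subsection{Multivariate Mixed Moving Average Processes}\label{sec:mma}

Let $\pi$ be a probability measure on $M_d^-$ and let $m$ be its product with Lebesgue measure on $E=M_d^-\times\R$. Let $\Lambda$ be an $\R^d$-valued L\'evy basis on $E$ with generating quadruple $(\gamma,\Sigma,\nu,\pi)$. This is an independently scattered random measure for which $\Lambda(B)$ is infinitely divisible with triplet $m(B)(\gamma,\Sigma,\nu)$. Let $\nu_1$ and $\nu_2$ be the restrictions of $\nu$ to $\{|x|\le1\}$ and $\{|x|>1\}$. Integrals are taken in the sense of \cite{RR89}, and we need the following basic facts (see \cite{RR89} and \cite[Section 2]{BS11}).

The L\'evy--It\^o decomposition gives $\Lambda=\Lambda^{(1)}+\Lambda^{(2)}$. Here $\Lambda^{(2)}(B)=\int_{B\times\R^d}x\,N(dz,dx)$ for a Poisson random measure $N$ with mean measure $m\times\nu_2$, and $\Lambda^{(1)}$ is a L\'evy basis with quadruple $(\gamma,\Sigma,\nu_1,\pi)$ which is independent of $N$. If a function $g$ on $E$ satisfies
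\begin{equation}\label{eq:I}
\int_E\int_{\R^d}(1\wedge|g(z)x|)\,\nu_2(dx)\,m(dz)<\infty,
\end{equation}
then $\int g\,d\Lambda^{(2)}$ exists and equals $\int g(z)x\,N(dz,dx)$ almost surely. If $\int g\,d\Lambda$ exists too, the difference of the two integrals is $\int g\,d\Lambda^{(1)}$. This vector is infinitely divisible, and its L\'evy measure is the image of $m\times\nu_1$ under $(z,x)\mapsto g(z)x$, with the origin removed.

Let $f:E\to M_{p,d}$ be measurable. For $z=(A,s)\in E$ and $t\in[0,1]$ put
\[
f_z(t)=f(A,t-s),\qquad
f_\delta(z)=\sup_{0\le t_1\le t_2\le1,\ t_2-t_1\le\delta}|f_z(t_2)-f_z(t_1)|\,\one_{(t_1,t_2]^c}(s).
\]
The hypotheses of \cite[Theorem 4.7]{MS12} are the following.
\begin{enumerate}
\item[(A1)] $\nu\in RV(\alpha,(a_n),\mu_\nu)$, $|f|\le C$ for a constant $C$, $f\in\LL^\alpha=\LL^\alpha(m)$, and $\mu_\nu(x:f(z)x\ne0)>0$ on a set of positive $m$-measure.
\item[(A2)] Condition \eqref{eq:I} holds for $f$ and for some $f_\delta$, and $\int f_\delta^\alpha\,dm\to0$ as $\delta\to0$.
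\item[(A3)] The integral \eqref{eq:mma} exists for $t\in[0,1]$, and $X=(X_t)_{t\in[0,1]}$ has c\`adl\`ag paths.
\end{enumerate}
It is further assumed there that the process driven by $\Lambda^{(2)}$ is c\`adl\`ag. We do not need this assumption.

\section{Sample Path Behavior}\label{sec:paths}

A point $(z,x)$ of $N$ adds the function $f_zx$ to the path of $X$. We first look at these functions. Let $F(z)=\sup_{t\in[0,1]}|f_z(t)|$.

\begin{lemma}\label{lem:kernel}
Under \textup{(A1)} and \textup{(A2)}, $f_z$ is c\`adl\`ag for almost every $z$, $F\in\LL^\alpha$, and
\[
I:=\int_E\int_{\R^d}(1\wedge\|f_zx\|)\,\nu_2(dx)\,m(dz)<\infty.
\]
\end{lemma}

\begin{proof}
Since $f_\delta$ is monotone in $\delta$, (A2) gives $f_\delta(z)\to0$ for almost every $z=(A,s)$. For such $z$ the function $f_z$ is uniformly continuous on $\{t<s\}$ and on $\{t\ge s\}$, hence c\`adl\`ag. Next, cut $(0,t]$ into $\lceil1/\delta\rceil$ equal half-open intervals. At most one of them contains $s$, so
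\begin{equation}\label{eq:chain}
\|f_zx\|\le|f(A,-s)x|+\lceil1/\delta\rceil f_\delta(z)\,|x|+2C\,\one_{(0,1]}(s)\,|x|.
\end{equation}
Taking $\delta$ small gives both integrability claims, because $\pi$ and $\nu_2$ are finite.
\end{proof}

We set $f_z=0$ on a Borel null set containing the exceptional $z$, which changes no integral. Then $(z,x)\mapsto f_zx$ is a measurable map into $\D$, and we define measures on $\D\setminus\{0\}$ by
\begin{equation}\label{eq:measures}
\eta(B)=\int_E\nu_2(x:f_zx\in B)\,m(dz),\qquad
\mu(B)=\int_E\mu_\nu(x:f_zx\in B)\,m(dz).
\end{equation}
Since $I<\infty$, the tail $H(u)=\eta(\|y\|>u)$ is finite for $u>0$ and tends to zero. The measure $\mu$ is homogeneous like $\mu_\nu$, so
\[
\mu(\|y\|>r)=c\,r^{-\alpha},\qquad r>0.
\]
Here $c>0$ by (A1), and $c\le\mu_\nu(|x|>1)\int F^\alpha dm<\infty$.

Let $Y_1,Y_2,\dots$ be the nonzero functions $f_zx$, as $(z,x)$ runs through the points of $N$. They form a Poisson process with mean measure $\eta$. Since $\EE\sum_j(1\wedge\|Y_j\|)=I<\infty$, we have $\sum_j\|Y_j\|<\infty$ almost surely. So $\sum_jY_j$ converges uniformly and is a c\`adl\`ag version of the process driven by $\Lambda^{(2)}$ (this argument also appears in \cite[Lemma 7]{GKS}). Under (A3) we can therefore write
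\begin{equation}\label{eq:decomp}
X=Z+\sum_jY_j,\qquad W:=\|Z\|+\sum_j\|Y_j\|<\infty\quad\text{a.s.},
\end{equation}
where $Z$ is a c\`adl\`ag version of the process driven by $\Lambda^{(1)}$ and is independent of $(Y_j)$.

The next lemma is known (cf.\ \cite[Lemma 2.1]{BrSa}). We prove it by the usual stopping argument for L\'evy processes with bounded jumps (cf.\ \cite[Theorem I.34]{Protter}).

\begin{lemma}\label{lem:small}
Under \textup{(A1)--(A3)} there is $\theta>0$ such that $P(\|Z\|>v)=O(e^{-\theta v})$ as $v\to\infty$.
\end{lemma}

\begin{proof}
Choose $K$ with $P(\|Z\|>K)\le1/8$ and let $Z'$ be an independent copy of $Z$. For finite $T\subset[0,1]$, give $(\R^p)^T$ the norm $|w|_T=\max_{t\in T}|w_t|$. The vector $(Z_t-Z'_t)_{t\in T}$ has the law of $L_1$ for a symmetric L\'evy process $L$. By Section \ref{sec:mma}, applied to the stacked kernels $(f_z(t))_{t\in T}$, the jumps of $L$ have norm at most $C$. L\'evy's maximal inequality gives
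\[
P\Big(\sup_{r\le1}|L_r|_T>2K\Big)\le2P(|L_1|_T>2K)\le\tfrac12.
\]
Let $\tau_0=0$ and $\tau_{k+1}=\inf\{r>\tau_k:|L_r-L_{\tau_k}|_T>2K\}$. By the strong Markov property, $P(\tau_k<1)\le2^{-k}$. On $[\tau_k,\tau_{k+1}]$ the process stays within $2K+C$ of $L_{\tau_k}$. Hence $P(|L_1|_T>k(2K+C))\le2^{-k}$. Letting $T$ increase to $\mathbb{Q}\cap[0,1]$ and using independence, we get
\[
\tfrac78\,P\big(\|Z\|>k(2K+C)+K\big)\le P\big(\|Z-Z'\|>k(2K+C)\big)\le2^{-k}.\qedhere
\]
\end{proof}

\section{Functional Regular Variation}\label{sec:frv}

In \cite{HL05} and \cite{MS12}, regular variation is defined by $\hat w$-convergence on a space $\overline{\D}_0$, which consists of $\D\setminus\{0\}$ and a sphere at infinity. Its bounded sets are those bounded away from $0$, and none of the measures involved charges the sphere at infinity. So the definition reads as follows.

\begin{definition}[Regular Variation on $\D$]
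Let $\mu$ be a nonzero measure on $\D\setminus\{0\}$ which is homogeneous of order $-\alpha$ and finite on $\{\|y\|>1\}$. Then $X\in\RVD$ if
\[
\mu_n(B):=nP(a_n^{-1}X\in B)\to\mu(B)
\]
for all Borel sets $B\subset\D$ with $\inf_{y\in B}\|y\|>0$ and $\mu(\partial B)=0$.
\end{definition}

From now on $\mu$ is the measure in \eqref{eq:measures}. Its projections are
\[
\mu_{t_1,\dots,t_k}(B)=\int_E\mu_\nu\big(x:(f_z(t_1)x,\dots,f_z(t_k)x)\in B\big)\,m(dz),\qquad B\subset\R^{pk}\setminus\{0\}.
\]
This is the formula of \cite[Theorem 2.4]{MS12} for the kernel of $(X_{t_1},\dots,X_{t_k})$. So these are the measures by which the limit is specified in \cite{MS12}.

\begin{theorem}\label{thm:main}
Assume \textup{(A1)--(A3)}. Then $X\in\RVD$ if and only if
\begin{equation}\label{eq:T}\tag{T}
\limsup_{n\to\infty}\,nH(ra_n)\le c\,r^{-\alpha}\qquad\text{for all } r>0.
\end{equation}
Condition \eqref{eq:T} holds in each of the following cases:
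\begin{enumerate}
\item[(i)] $\alpha>1$;
\item[(ii)] $f,f_\delta\in\LL^\beta$ for some $\beta\in(0,\alpha)$ and some $\delta>0$;
\item[(iii)] \eqref{eq:potter} holds with $\beta=\alpha$, for example if $u^\alpha\onu(u)$ has a limit in $(0,\infty)$.
\end{enumerate}
The measure $\mu$ is uniquely determined by the measures $\mu_{t_1,\dots,t_k}$.
\end{theorem}

Case (i) is \cite[Theorem 4.7]{MS12} for $\alpha>1$. For $\alpha\le1$, case (ii) is the criterion by which \eqref{eq:I} is checked in \cite[Lemma 4.10]{MS12}.

\subsection{Proof of Theorem \ref{thm:main}}

The first three steps prove the equivalence. The fourth concerns only the deterministic condition \eqref{eq:T}.

\medskip
\emph{Step 1: Lower bound for open sets.}
Let $G\subset\D\setminus\{0\}$ be open and $\eps>0$. The set $G_\eps=\{y:d_0(y,\D\setminus G)>\eps\}$ is open and contained in $\{\|y\|>\eps\}$. Remove from \eqref{eq:decomp} the terms $Y_j$ that lie in $a_nG_\eps$, and call the rest $R$. Then $\|R\|\le W$, and $R$ is independent of the number of removed terms. This number is Poisson with mean $\eta(a_nG_\eps)\le H(\eps a_n)$. If it equals one and $\|R\|\le\eps a_n$, then $a_n^{-1}X\in G$ by \eqref{eq:metric}. Hence
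\begin{equation}\label{eq:one}
\mu_n(G)\ge n\eta(a_nG_\eps)\,e^{-H(\eps a_n)}P(W\le\eps a_n)=(1-o(1))\,n\eta(a_nG_\eps).
\end{equation}
For each $z$ the set $O_z=\{x:f_zx\in G_\eps\}$ is open and bounded away from $0$, so vague convergence gives $\liminf_n n\nu_2(a_nO_z)\ge\mu_\nu(O_z)$. By Fatou's lemma, $\liminf_n n\eta(a_nG_\eps)\ge\mu(G_\eps)$. Since $G_\eps\uparrow G$ as $\eps\downarrow0$, we obtain
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\mu_n(G)\ge\mu(G).
\end{equation}

\medskip
\emph{Step 2: Upper bound for the norm.}
For $b\ge1$ let $S_b=\sum_j\|Y_j\|\one_{\{\|Y_j\|\le b\}}$. Campbell's formula \cite[Section 3.2]{Kingman} and the inequality $e^w-1\le2w$ on $[0,1]$ give
\[
\EE\,e^{S_b/b}=\exp\int_{\|y\|\le b}\big(e^{\|y\|/b}-1\big)\,\eta(dy)\le e^{2I}.
\]
Let $u,v>0$. If $\|X\|>u+2v$, then some $\|Y_j\|$ exceeds $u$, or two of them exceed $b$, or $S_b>v$, or $\|Z\|>v$. Therefore
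\begin{equation}\label{eq:four}
P(\|X\|>u+2v)\le H(u)+H(b)^2+e^{2I-v/b}+P(\|Z\|>v).
\end{equation}
Now assume \eqref{eq:T}. For $0<2\eps<r$ take $u=(r-2\eps)a_n$, $v=\eps a_n$ and $b=a_{\lceil n^{2/3}\rceil}$. Then $H(b)^2=O(n^{-4/3})$ by \eqref{eq:T}, and $v/b=n^{1/(3\alpha)+o(1)}$. Together with Lemma \ref{lem:small}, this shows that the last three terms of \eqref{eq:four} are $o(1/n)$. Applying \eqref{eq:T} to the first term and letting $\eps\downarrow0$, we get
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\mu_n(\|y\|>r)\le c\,r^{-\alpha}=\mu(\|y\|>r).
\end{equation}

\medskip
\emph{Step 3: The equivalence.}
Assume \eqref{eq:T}. Let $B$ be a Borel set bounded away from $0$, and choose $r>0$ with $\overline B\subset U=\{\|y\|>r\}$. The sets $B^\circ$ and $U\setminus\overline B$ are open, and $\mu_n(B)\le\mu_n(U)-\mu_n(U\setminus\overline B)$. So \eqref{eq:lower} and \eqref{eq:upper} give
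\[
\mu(B^\circ)\le\liminf_{n\to\infty}\mu_n(B)\le\limsup_{n\to\infty}\mu_n(B)\le\mu(U)-\mu(U\setminus\overline B)=\mu(\overline B).
\]
Thus $X\in\RVD$.

Conversely, let $X\in\RVD$ and $0<\eps<r$. The set $G=\{\|y\|>r-\eps\}$ has a $\mu$-null boundary, and $G_\eps\supset\{\|y\|>r\}$ by \eqref{eq:metric}. So \eqref{eq:one} gives $\limsup_n nH(ra_n)\le c(r-\eps)^{-\alpha}$, and \eqref{eq:T} follows.

\medskip
\emph{Step 4: The cases \textup{(i)--(iii)}.}
We have $nH(ra_n)=\int h_n\,dm$, where
\[
h_n(z)=n\nu_2(x:\|f_zx\|>ra_n)\to\mu_\nu(x:\|f_zx\|>r).
\]
The convergence holds because $\{x:\|f_zx\|=r\}$ is $\mu_\nu$-null by homogeneity. The limit has integral $cr^{-\alpha}$, so we only need an integrable majorant. Suppose that \eqref{eq:potter} holds for some $\beta$, and that $g\in\LL^\beta$ is bounded by a constant $M$ and satisfies $\|f_zx\|\le g(z)|x|$ for all $z$ and $\nu_2$-almost all $x$. Then for large $n$, uniformly in $z$,
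\[
h_n(z)\le n\onu\big(ra_n/g(z)\big)\le K\big(g(z)/M\big)^\beta\,n\onu(ra_n/M)=O(1)\,g(z)^\beta,
\]
where $\onu(\infty)=0$. This is the required majorant.

In cases (ii) and (iii) take $g=F$, which lies in $\LL^\beta$ by \eqref{eq:chain}. In case (i) take $\beta=1$ and consider the linear subspace $V=\{x\in\R^d:\int\|f_zx\|\,m(dz)<\infty\}$. As $I<\infty$ and $z\mapsto\|f_zx\|$ is bounded for each $x$, Tonelli's theorem shows that $\nu_2$ is concentrated on $V$. So $g(z)=\sum_i\|f_ze_i\|$ has the required properties, where $(e_i)$ is an orthonormal basis of $V$.

\medskip
\emph{Uniqueness.}
Let $t_1,t_2,\dots$ enumerate $\mathbb{Q}\cap[0,1]$. The sets $U_k=\{y:\max_{i\le k}|y(t_i)|>1/k\}$ have finite $\mu$-measure and increase to $\D\setminus\{0\}$. The projections of $\mu$ determine $\mu(U_k\cap B)$ for all cylinder sets $B$, hence for all Borel sets. So they determine $\mu$. \qed

\medskip
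The following two remarks are not needed for the proof.

\begin{remark}\label{rem:input}
The proof in \cite{MS12} applies the finite-dimensional theorem of \cite{MS11}, quoted as \cite[Theorem 2.4]{MS12}, to $X_0$ and to $\int f_\delta(z)|x|\,N(dz,dx)$. Whenever its conclusion is correct for these two variables, \eqref{eq:T} holds. Indeed, by \eqref{eq:chain},
\[
h_n(z)\le n\nu\big(|f(A,-s)x|>ra_n/2\big)+n\nu_2\big(\lceil1/\delta\rceil f_\delta(z)|x|>ra_n/2\big)+\one_{(0,1]}(s)\,n\onu(ra_n/C).
\]
A regularly varying infinitely divisible vector has the same limit measure as its L\'evy measure \cite[Proposition 3.1]{HL06}. So that conclusion implies that the integrals of the first two terms converge to the integrals of their pointwise limits. The same is clear for the third term, and the generalized dominated convergence theorem gives \eqref{eq:T}.
\end{remark}

\begin{remark}
Steps 1--3 and case (i) use (A2) only through the conclusions of Lemma \ref{lem:kernel}. They therefore also cover kernels with jumps away from the origin, such as $f(A,s)=\one_{[0,1)}(s)$, which (A2) excludes.
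\end{remark}

\section{Application to SupOU Processes}\label{sec:supou}

A supOU process is an MMA process with kernel $f(A,s)=e^{As}\one_{[0,\infty)}(s)$. The next result contains \cite[Theorem 5.5]{MS12}, which is thus valid for every $\alpha>0$.

\begin{corollary}
Let $X$ be a supOU process with c\`adl\`ag paths and $\nu\in RV(\alpha,(a_n),\mu_\nu)$. Suppose that $|e^{As}|\le Ce^{-\rho(A)s}$ for all $s\ge0$ and $\pi$-almost all $A$, where $\rho>0$ is measurable and $\int\rho^{-1}d\pi<\infty$. Then $X\in\RVD$.
\end{corollary}

\begin{proof}
Set $f=0$ for the exceptional $A$. Then $F(A,s)\le Ce^{\rho(A)(s\wedge0)}\one_{(-\infty,1]}(s)$ and $f_\delta\le2F$, so $f,f_\delta\in\LL^\beta$ for every $\beta>0$. For $\beta<\alpha\wedge1$ we have $1\wedge w\le w^\beta$ and $\int|x|^\beta\nu_2(dx)<\infty$, which gives \eqref{eq:I}. By continuity $f_\delta\to0$ pointwise, so $\int f_\delta^\alpha\,dm\to0$. Finally, $e^{As}$ is invertible. Thus (A1)--(A3) hold and we are in case (ii) of Theorem \ref{thm:main}.
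\end{proof}

The situation changes if the exponential is multiplied by a power of $|A|$, as for the power-weighted supOU processes of \cite{GKS}. Small values of the kernel then probe $\onu$ far beyond the level under consideration, where its slowly varying factor may be much larger. A similar effect is known for Breiman's theorem when only the $\alpha$-th moment is assumed (cf.\ \cite{DZ}).

\begin{proposition}\label{prop:counter}
For every $\alpha\in(0,1]$ there is a real-valued MMA process with $\Lambda=\Lambda^{(2)}$ which satisfies \textup{(A1)--(A3)} and for which $nP(X_0>a_n)$ is unbounded. In particular, it satisfies the hypotheses but not the conclusions of Theorems 2.4 and 4.7 in \cite{MS12}.
\end{proposition}

\begin{proof}
Let $q:[0,\infty)\to[0,\infty)$ be linear between consecutive cubes, with $q(j^3)=2j$ for even $j$ and $q(j^3)=j$ for odd $j$. Its slopes tend to zero, so $\ell(x)=e^{-q(\log x)}$ is slowly varying. Take $d=p=1$, $\gamma=0$, $\Sigma=0$ and
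\[
\nu(dx)=x^{-\alpha-1}\ell(x)\one_{(1,\infty)}(x)\,dx.
\]
By Karamata's theorem, $\onu(u)\sim u^{-\alpha}\ell(u)/\alpha$, so $\nu$ is regularly varying with index $\alpha$. Since $q\ge j$ on $[j^3,\infty)$, we have $\int x^\alpha\nu(dx)=\int_0^\infty e^{-q(w)}dw<\infty$. As $1\wedge w\le w^\alpha$, every function in $\LL^\alpha$ satisfies \eqref{eq:I}.

For $k\ge1$ put $u_k=e^{(2k)^3}$ and $v_k=e^{(2k+1)^3}$, so that $\ell(v_k)/\ell(u_k)=e^{2k-1}$. Let $\pi$ give mass $2^{-k}$ to the point $A_k=-(u_k/v_k)^\alpha\in(-1,0)$, and let
\[
f(A,s)=(1\wedge|A|)^{1/\alpha}\,e^{As}\,\one_{[0,\infty)}(s).
\]
Then $0\le f\le1$. For $A\in(-1,0)$ we have $\int F(A,s)^\alpha ds=1/\alpha+|A|$ and $f_\delta\le\delta F$. Hence (A1) and (A2) hold. Since $\Lambda=\Lambda^{(2)}$, the process exists and has the c\`adl\`ag version $X=\sum_jY_j$, which gives (A3).

All terms of this series are nonnegative. A single point of $N$ with $A=A_k$, $s\in[1/A_k,0]$ and $x>v_k$ forces $X_0>u_k/e$. The expected number of such points is
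\[
\theta_k=2^{-k}(v_k/u_k)^\alpha\,\onu(v_k)\sim2^{-k}u_k^{-\alpha}\ell(v_k)/\alpha\sim2^{-k}e^{2k-1}\,\onu(u_k).
\]
Thus $\theta_k\to0$ and $P(X_0>u_k/e)\ge1-e^{-\theta_k}\sim\theta_k$. Since $\onu(u_k/e)\sim e^\alpha\onu(u_k)$, the ratio $P(X_0>u)/\onu(u)$ is unbounded as $u\to\infty$. For $a_n\le u<a_{n+1}$ this ratio is at most $P(X_0>a_n)/\onu(a_{n+1})$. As $\liminf_n n\onu(a_{n+1})>0$, the sequence $nP(X_0>a_n)$ is unbounded.
\end{proof}

\begin{remark}
No other normalizing sequence $b_n\nearrow\infty$ yields the limit $\mu$ in this example. The paths with a jump larger than one form an open set of positive $\mu$-measure, and $X$ has a jump larger than $u$ with probability at most $\onu(u)$. Convergence to $\mu$ would therefore force $\liminf_n n\onu(b_n)>0$. The end of the above proof then shows that $nP(X_0>b_n)$ is unbounded, a contradiction.
\end{remark}

\begin{thebibliography}{99}

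\bibitem{Balan}
R.~Balan.
Regular variation of infinite series of processes with random coefficients.
arXiv:1401.8012, 2014.

\bibitem{BS11}
O.~E. Barndorff-Nielsen and R.~Stelzer.
Multivariate supOU processes.
{\em Ann. Appl. Probab.}, 21:140--182, 2011.

\bibitem{BMM}
B.~Basrak, N.~Milin\v{c}evi\'c, and I.~Molchanov.
Foundations of regular variation on topological spaces.
arXiv:2503.00921, 2025.

\bibitem{Bill}
P.~Billingsley.
{\em Convergence of Probability Measures}.
Wiley, New York, 1968.

\bibitem{BGT}
N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels.
{\em Regular Variation}.
Cambridge University Press, Cambridge, 1987.

\bibitem{BrSa}
M.~Braverman and G.~Samorodnitsky.
Functionals of infinitely divisible stochastic processes with exponential tails.
{\em Stoch. Proc. Appl.}, 56:207--231, 1995.

\bibitem{DM08}
R.~A. Davis and T.~Mikosch.
Extreme value theory for space-time processes with heavy-tailed distributions.
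{\em Stoch. Proc. Appl.}, 118:560--584, 2008.

\bibitem{DZ}
D.~Denisov and B.~Zwart.
On a theorem of Breiman and a class of random difference equations.
{\em J. Appl. Probab.}, 44:1031--1046, 2007.

\bibitem{Fasen}
V.~Fasen.
Extremes of regularly varying L\'evy-driven mixed moving average processes.
{\em Adv. Appl. Probab.}, 37:993--1014, 2005.

\bibitem{GKS}
D.~Grahovac, P.~Kevei, and O.~Sauri.
Path properties of L\'evy driven mixed moving average processes.
arXiv:2602.01735, 2026.

\bibitem{HL05}
H.~Hult and F.~Lindskog.
Extremal behavior of regularly varying stochastic processes.
{\em Stoch. Proc. Appl.}, 115:249--274, 2005.

\bibitem{HL06}
H.~Hult and F.~Lindskog.
On regular variation for infinitely divisible random vectors and additive processes.
{\em Adv. Appl. Probab.}, 38:134--148, 2006.

\bibitem{HL07}
H.~Hult and F.~Lindskog.
Extremal behavior of stochastic integrals driven by regularly varying L\'evy processes.
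{\em Ann. Probab.}, 35:309--339, 2007.

\bibitem{HS08}
H.~Hult and G.~Samorodnitsky.
Tail probabilities for infinite series of regularly varying random vectors.
{\em Bernoulli}, 14:838--864, 2008.

\bibitem{Kingman}
J.~F.~C. Kingman.
{\em Poisson Processes}.
Oxford University Press, Oxford, 1993.

\bibitem{LRR}
F.~Lindskog, S.~I. Resnick, and J.~Roy.
Regularly varying measures on metric spaces: hidden regular variation and hidden jumps.
{\em Probab. Surv.}, 11:270--314, 2014.

\bibitem{MS11}
M.~Moser and R.~Stelzer.
Tail behavior of multivariate L\'evy-driven mixed moving average processes and supOU stochastic volatility models.
{\em Adv. Appl. Probab.}, 43:1109--1135, 2011.

\bibitem{MS12}
M.~Moser and R.~Stelzer.
Functional regular variation of L\'evy-driven multivariate mixed moving average processes.
arXiv:1204.0639, 2012. All statements and numbers cited refer to this version.

\bibitem{Nagaev}
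S.~V. Nagaev.
Large deviations of sums of independent random variables.
{\em Ann. Probab.}, 7:745--789, 1979.

\bibitem{Protter}
P.~E. Protter.
{\em Stochastic Integration and Differential Equations}.
Springer, Berlin, second edition, 2004.

\bibitem{RR89}
B.~S. Rajput and J.~Rosi\'nski.
Spectral representations of infinitely divisible processes.
{\em Probab. Theory Relat. Fields}, 82:451--487, 1989.

\bibitem{Resnick}
S.~I. Resnick.
{\em Heavy-Tail Phenomena: Probabilistic and Statistical Modeling}.
Springer, New York, 2007.

\bibitem{RS93}
J.~Rosi\'nski and G.~Samorodnitsky.
Distributions of subadditive functionals of sample paths of infinitely divisible processes.
{\em Ann. Probab.}, 21:996--1014, 1993.

\bibitem{SRMC}
D.~Surgailis, J.~Rosi\'nski, V.~Mandrekar, and S.~Cambanis.
Stable mixed moving averages.
{\em Probab. Theory Relat. Fields}, 97:543--558, 1993.

\end{thebibliography}
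\end{document}
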